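\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}
\title{Non-ergodicity in wind-tree models with arbitrary right-angled scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic billiards whose obstacles have horizontal and vertical sides.
For one scatterer per period, of any shape and on any lattice, we prove that in
almost every direction the flow is not ergodic, every trajectory is nowhere dense
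and the diffusion rate is positive. The same holds for all periodic right-angled
channels and for several families with more scatterers. The main step is a
criterion for the non-vanishing of Lyapunov exponents which uses two periodic
directions at once.
\end{abstract}
\maketitle

\section{Introduction}

In the wind-tree model of P.~and T.~Ehrenfest (\cite{EE}) a particle travels in
the plane and is reflected by polygonal obstacles. Hardy and Weber (\cite{HW})
placed the obstacles periodically. We consider the following general form of their
model. A \emph{scatterer} is a connected and simply connected finite union of
closed rectangles with horizontal and vertical sides, not contained in a line.
Some of the rectangles may be reduced to segments. Let $\Lambda\subset\R^2$ be a
lattice and let $P_1,\ldots,P_k$ be scatterers whose $\Lambda$-translates are
pairwise disjoint. The complement of these translates is a billiard table
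$W(\Lambda,P_1,\ldots,P_k)$. A trajectory that starts in direction $\theta$ uses
only the directions $\pm\theta$, $\pi\pm\theta$. We write $(b^\theta_t)_{t\in\R}$
for the billiard flow restricted to these directions. It preserves an infinite
Lebesgue measure.

For a rectangle on the lattice $\Z^2$ and almost every $\theta$, this flow is
recurrent (\cite{AH}), has diffusion rate $2/3$ (\cite{DHL}) and is not ergodic
(\cite{FU}, see also \cite{Tu}). Fr\k{a}czek and Hubert (\cite{FH}) began the
study of less symmetric tables. For one centrally symmetric scatterer they proved
non-ergodicity provided that two Lyapunov exponents are positive
(\cite[Theorem~8.1]{FH}). They checked this hypothesis by means of the
Eskin--Kontsevich--Zorich formula, which succeeds only for a short list of shapes
with few corners (\cite[Corollary~8.2]{FH}). We remove both the symmetry and the
hypothesis on exponents.

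\begin{theorem}\label{thm:one}
Let $P$ be any scatterer and let $\Lambda$ be any lattice for which the translates
of $P$ are pairwise disjoint. There is $\kappa>0$ such that for a.e.\
$\theta\in S^1$ the following holds on the table $W(\Lambda,P)$:
\begin{itemize}
\item[(i)] the flow $(b^\theta_t)_{t\in\R}$ is not ergodic;
\item[(ii)] each of its trajectories is nowhere dense;
\item[(iii)] the position $z(t)$ of each trajectory defined for all $t>0$ satisfies
\[\limsup_{t\to\infty}\frac{\log|z(t)-z(0)|}{\log t}\geq\kappa.\]
\end{itemize}
\end{theorem}

There is a counterpart with a single period. A \emph{channel} is a connected and
simply connected open set $W\subset\R^2$ which is invariant under a group
$\Lambda=\Z v$, $v\neq0$, and lies at bounded distance from $\R v$. We require its
boundary to be a locally finite union of horizontal and vertical segments, both
kinds being present. The strip with barriers of \cite{FU} is an example.

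\begin{theorem}\label{thm:channel}
The conclusion of Theorem~\ref{thm:one} holds for every channel.
\end{theorem}

With several scatterers we need one symmetry, but no other condition on the shapes.

\begin{theorem}\label{thm:several}
Let $s$ be an isometry of the plane with diagonal linear part which preserves
$W(\Lambda,P_1,\ldots,P_k)$, normalizes $\Lambda$ and satisfies $s^2\in\Lambda$.
The conclusion of Theorem~\ref{thm:one} holds in each of the following cases:
\begin{itemize}
\item[(a)] $s$ is a central symmetry and fixes every $P_i$ modulo $\Lambda$;
\item[(b)] $s$ reverses orientation and fixes every $P_i$ modulo $\Lambda$;
\item[(c)] $s$ reverses orientation, $k=2$ and $s$ exchanges $P_1$, $P_2$ modulo
$\Lambda$.
\end{itemize}
\end{theorem}

The difficulty is that these statements concern every table. For almost every
table in several families the $SL(2,\R)$-orbit closure is known (\cite{DZ},
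\cite{Fou}), and strata of quadratic differentials have no zero exponents
(\cite{Tr}). For an individual table the orbit closure is in general unknown, and
some orbit closures do have zero exponents. The next criterion makes it
unnecessary to identify the orbit closure.

\begin{theorem}\label{thm:criterion}
Let $(M,\omega)$ be a compact translation surface which decomposes into cylinders
both horizontally and vertically. Let $V\subset H_1(M,\R)$ be a symplectic
subspace which defines a flat subbundle over $\overline{SL(2,\R)\omega}$. Suppose
that the subspace
\[\{\xi\in V:\langle\xi,c\rangle=0\text{ for the core $c$ of every horizontal or
vertical cylinder}\}\]
is isotropic. Then the Kontsevich--Zorich cocycle has no zero exponent on $V$.
\end{theorem}

\begin{remark}
The closest earlier result is the criterion of Forni (\cite{Fo}), in which the
cores in one direction span a Lagrangian subspace. For unit squares on the lattice
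$(2,1)\Z+(-1,2)\Z$, the relevant surface has genus two and has just one horizontal
and one vertical cylinder. Neither direction suffices alone, while
Theorem~\ref{thm:criterion} applies. Our proof rests on Filip's description of
zero exponents (\cite{Fi2}).
\end{remark}

The criterion also applies to several scatterers with no symmetry. Let
$Y\subset\R$ be the union of the interiors of the projections of all obstacles to
the vertical axis. We call the table \emph{horizontally pinched} if
$\R\setminus Y$ has an isolated point, and we define \emph{vertically pinched} in
the same way. A table can be pinched in both directions only if $\Lambda$ contains
non-zero horizontal and vertical vectors and some sides are exactly aligned.

\begin{theorem}\label{thm:all}
Suppose that $W(\Lambda,P_1,\ldots,P_k)$ is not pinched in both directions. Then
the half-translation surface of genus $k+1$ obtained by doubling $W/\Lambda$ has
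no zero Lyapunov exponent, and property {\rm(iii)} holds for some $\kappa>0$ and
a.e.\ $\theta$.
\end{theorem}

\begin{remark}
We do not decide ergodicity for $k\geq2$ scatterers in general position. In that
case the stable space has codimension $k+1>2$ and the argument of
Section~\ref{sec:nonerg} gives nothing. Nor do we prove anything new about
recurrence. For ergodic covers of half-translation surfaces, branched over
generic points, see \cite{BL}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:tables} describes the surfaces associated with a table and their
homology. Section~\ref{sec:KZ} states the results on the Kontsevich--Zorich
cocycle that we use. Theorem~\ref{thm:criterion} is proved in
Section~\ref{sec:exponents}. Section~\ref{sec:nonerg} constructs an invariant
function on suitable $\Z^d$-covers. Section~\ref{sec:windtree} applies these two
sections to billiards.

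\section{Right-angled tables and their unfoldings}\label{sec:tables}

Let $W$ be a doubly periodic table or a channel. Denote by $T$ the completion of
$W/\Lambda$ in the path metric. It is a torus with $k$ holes in the first case and
an annulus in the second. Its first Betti number $b$ is $k+1$ or $1$ respectively.
The covering $W\to W/\Lambda$ gives a surjective map
\[\per:H_1(T,\R)\to\Lambda\otimes\R.\]
For a channel this map is an isomorphism. For a doubly periodic table its kernel
is spanned by the oriented boundary circles $\beta_1,\ldots,\beta_k$, subject to
the single relation $\sum\beta_i=0$.

\subsection{The double of the table}
Glue two copies $T_+$, $T_-$ of $T$ along the boundary. We obtain a closed surface
$X$ of genus $b$, a folding map $\pi:X\to T$ and an orientation reversing
involution $\sigma$ which exchanges the copies. The forms $dz^2$ on $T_+$ and
$d\bar z^2$ on $T_-$ define a quadratic differential $q$ on $X$. A corner of angle
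$j\pi/2$ becomes a cone point of angle $j\pi$.

Let $\varrho:(M,\omega)\to(X,q)$ be the canonical double cover. This is the usual
unfolding of $T$ into four copies. It is connected, because $T$ has sides of both
kinds. We identify the part of $H_1(M,\R)$ which is invariant under the deck
involution with $H_1(X,\R)$ by means of $\varrho_*$. For an invariant class $\xi$
and any class $\eta$ we have
\begin{equation}\label{eq:transfer}
\langle\varrho_*\xi,\varrho_*\eta\rangle=2\langle\xi,\eta\rangle.
\end{equation}
The Lyapunov exponents of $(X,q)$ are by definition those of this subspace.

A linear form $\phi$ on $\Lambda\otimes\R$ determines a class
$\gamma_\phi\in H_1(M,\R)$ by
\begin{equation}\label{eq:gamma}
\langle\gamma_\phi,\eta\rangle=\phi\big(\per(\pi_*\varrho_*\eta)\big)
\quad\text{for }\eta\in H_1(M,\R).
\end{equation}
This class is invariant under the deck involution, and the map
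$\phi\mapsto\gamma_\phi$ is injective. Let $\phi_1,\ldots,\phi_d$ be the
coordinates in a basis of $\Lambda$ and put
$\gamma=(\gamma_{\phi_1},\ldots,\gamma_{\phi_d})$. The unfolding of $W$ is the
$\Z^d$-cover $\widetilde M_\gamma$ in which a loop $\eta$ has monodromy
$\langle\gamma,\eta\rangle\in\Z^d$. For $\theta\notin\frac\pi2\Z$, the flow
$(b_t^\theta)_{t\in\R}$ is the translation flow in direction $\theta$ on
$\widetilde M_\gamma$.

For a chain $a$ in $T$ let $a_\pm$ be its copy in $T_\pm$. Define
\[\iota:H_1(T,\R)\to H_1(X,\R),\quad\iota\xi=\xi_++\xi_-,\]
\[\delta:H_1(T,\partial T,\R)\to H_1(X,\R),\quad\delta a=a_+-a_-.\]
We write $\xi\cdot a$ for the intersection number on $T$. By Lefschetz duality it
is a perfect pairing.

\begin{lemma}\label{lem:double}
The maps $\iota$ and $\delta$ are injective, their images are complementary
Lagrangian subspaces, and $\langle\iota\xi,\delta a\rangle=2\,\xi\cdot a$.
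\end{lemma}

\begin{proof}
Represent $\xi$ in the interior of $T$. The formula follows because $T_+$ and
$T_-$ are oppositely oriented. As the pairing is perfect, both maps are injective.
The map $\sigma_*$ equals $1$ on $\im\iota$, equals $-1$ on $\im\delta$, and
changes the sign of the intersection form. Hence the images are isotropic and
intersect trivially. Each has dimension $b$.
\end{proof}

\subsection{Chords and corridors}
Call a horizontal or vertical line \emph{regular} if it contains no corner and no
side of $W$. Only countably many such lines are not regular. Consider a component
of the intersection of a regular line with $W$. If it is bounded, its projection
to $T$ is an arc with ends on $\partial T$, which we call a \emph{chord}.

Suppose that it is unbounded. Then $\Lambda$ contains a non-zero vector parallel
to the line. This is clear for a channel. For a doubly periodic table, a half-line
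parallel to no such vector is dense in $\R^2/\Lambda$, so it crosses a side
perpendicular to it. By periodicity the component is the whole line. Its
projection to $T$ is a closed curve, which we call a \emph{corridor}.

Let $A\subset H_1(T,\R)$ be spanned by all corridors. Let
$B\subset H_1(T,\partial T,\R)$ be spanned by all chords and corridors. Their
annihilators are denoted by $A^0\subset H_1(T,\partial T,\R)$ and
$B^0\subset H_1(T,\R)$.

\begin{lemma}\label{lem:cores}
The surface $(M,\omega)$ decomposes into cylinders both horizontally and
vertically. The classes in $H_1(X,\R)$ which are orthogonal to all the cores of
these cylinders form the subspace
\[Z=\iota(B^0)\oplus\delta(A^0).\]
\end{lemma}

\begin{proof}
With countably many exceptions, a horizontal or vertical leaf of $q$ is the double
of a chord or one of the two copies of a corridor. These leaves are closed, so
there is no minimal component in either direction, and every cylinder contains one
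of them. The double of a chord $a$ has class $\delta a$. The copies of a corridor
$c$ have classes $\frac12(\iota c\pm\delta c)$. Therefore the cores on $X$ span
$\iota(A)\oplus\delta(B)$. The cores on $M$ are their lifts, and the claim follows
from \eqref{eq:transfer} and Lemma~\ref{lem:double}.
\end{proof}

\section{The Kontsevich--Zorich cocycle}\label{sec:KZ}

In this section and the next two, $(M,\omega)$ is any compact connected
translation surface, rescaled to have area one. Its orbit closure
$\mathcal M=\overline{SL(2,\R)\omega}$ is an affine invariant manifold and carries
a canonical ergodic probability measure (\cite{EM}, \cite{EMM}). Lyapunov
exponents refer to this measure and to the Teichm\"uller flow $(g_t)_{t\in\R}$. As
usual, we pass to a finite cover of the stratum to avoid orbifold points.

A subspace $V\subset H_1(M,\R)$ is called \emph{flat} if it is invariant under the
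monodromy of $\mathcal M$. If $M$ is the canonical cover of $(X,q)$, then
$H_1(X,\R)$ is flat. So are the eigenspaces in $H_1(X,\R)$ of any holomorphic
involution of $X$ which preserves $q$, because such symmetries persist on the
orbit closure.

Denote by $\sigma_t^\theta(x)\in H_1(M,\Z)$ the class of the orbit segment of
length $t$ that starts at $x$ in direction $\theta$, closed up by a shortest path.
Write $\|\cdot\|$ for the Hodge norm and $r_\theta$ for the rotation by $\theta$.
The first assertion below is due to Chaika and Eskin (\cite{CE}). Parts (a) and (b)
are \cite[Theorem~4.4]{FH}, and part (c) is \cite[Theorem~2]{DHL}, applied in the
generic directions provided by \cite{CE}.

\begin{theorem}[see \cite{CE}, \cite{DHL}, \cite{FH}]\label{thm:generic}
Let $V$ be a flat symplectic subspace defined over $\Q$, with $p$ positive
exponents. For a.e.\ $\theta$, the limit
\[\nu_\theta(\xi)=\lim_{t\to+\infty}\frac1t\log\|\xi\|_{g_tr_{\pi/2-\theta}\omega}\]
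exists for every non-zero $\xi\in V$ and is one of the exponents of $V$, and the
stable space $E^-_\theta=\{0\}\cup\{\xi\in V:\nu_\theta(\xi)<0\}$ has dimension
$p$. Moreover, for every point $x$ with an infinite forward orbit:
\begin{itemize}
\item[(a)] if $\xi\in E^-_\theta$, then $\langle\xi,\sigma^\theta_t(x)\rangle$ is
bounded for $t>0$;
\item[(b)] $E^-_\theta\cap H_1(M,\Q)=\{0\}$;
\item[(c)] if $\nu_\theta(\xi)>0$, then
$\limsup_{t\to\infty}\log|\langle\xi,\sigma^\theta_t(x)\rangle|/\log t=\nu_\theta(\xi)$.
\end{itemize}
\end{theorem}

\begin{theorem}[see \cite{Fi1} and {\cite[Theorem~1.1 and \S3.1]{Fi2}}]\label{thm:filip}
Let $V$ be a flat symplectic subspace and let $G\subset Sp(V)$ be the Zariski
closure of its monodromy. Then $G$ is reductive. The number of zero exponents of
$V$ is at most the dimension of the subspace of $V$ fixed by a maximal
$\R$-split torus of $G$.
\end{theorem}

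An element of the Lie algebra $\mathfrak g$ of $G$ which is diagonalizable over
$\R$ is tangent to a maximal split torus, so it annihilates the fixed subspace of
that torus. Thus $V$ has no zero exponent as soon as $\mathfrak g$ contains an
invertible $\R$-diagonalizable endomorphism.

\section{Non-vanishing of Lyapunov exponents}\label{sec:exponents}

\subsection{An algebraic lemma}
We build such an endomorphism from two nilpotent ones.

\begin{lemma}\label{lem:algebra}
Let $V$ be a real symplectic space and let $\mathfrak g$ be the Lie algebra of a
reductive algebraic subgroup of $Sp(V)$. Suppose that for $j=1,2$ the algebra
$\mathfrak g$ contains an element
\[N_j=\sum_im_{j,i}\langle\,\cdot\,,c_{j,i}\rangle\,c_{j,i}
\quad\text{with }\ m_{j,i}>0\ \text{ and }\ N_j^2=0.\]
Put $U_j=\Span_i(c_{j,i})$. If $(U_1+U_2)^\perp$ is isotropic, then $\mathfrak g$
contains an invertible endomorphism which is diagonalizable over $\R$.
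\end{lemma}

\begin{proof}
The tensor $\sum_im_{j,i}\,c_{j,i}\otimes c_{j,i}$ is positive definite on the
dual of $U_j$. Hence $U_j$ has an inner product such that
$N_j=\sum_e\langle\,\cdot\,,e\rangle e$, where $e$ runs through any orthonormal
basis of $U_j$. In particular $\im N_j=U_j$ and $\ker N_j=U_j^\perp$. Since
$N_j^2=0$, the space $U_j$ is isotropic.

Apply the singular value decomposition to the symplectic pairing between $U_1$ and
$U_2$. It gives orthonormal bases $(e_i)$ of $U_1$ and $(f_i)$ of $U_2$ and an
integer $r\geq0$ such that $\langle e_i,f_i\rangle=s_i>0$ for $i\leq r$, while all
other products $\langle e_i,f_l\rangle$ vanish. Set
\[V_1=\Span(e_i,f_i:i\leq r),\qquad V_0=V_1^\perp,\qquad R=\Span(e_i,f_i:i>r).\]
Then $V=V_1\oplus V_0$ is a symplectic splitting preserved by $N_1$ and $N_2$, and
$R$ is an isotropic subspace of $V_0$. The orthogonal of $R$ in $V_0$ is
$(U_1+U_2)^\perp$, which is isotropic by assumption. Therefore $R$ is Lagrangian
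in $V_0$.

Consider $D_t=N_1-tN_2\in\mathfrak g$. For $i\leq r$ we have
\[D_te_i=-ts_if_i,\qquad D_tf_i=-s_ie_i.\]
So for $t>0$ the restriction of $D_t$ to $V_1$ is diagonalizable, with non-zero
real eigenvalues $\pm s_i\sqrt t$. On $V_0$ the map $D_t$ vanishes on $R$ and takes
values in $R$. The determinant of the induced map $V_0/R\to R$ is a polynomial in
$t$. It does not vanish at $t=-1$, because
\[\langle x,D_{-1}x\rangle=\sum_{i>r}\langle x,e_i\rangle^2+\sum_{i>r}\langle x,f_i\rangle^2>0
\quad\text{for }x\in V_0\setminus R.\]
Fix $t>0$ which is not a root of this polynomial. Then $D_t$ is nilpotent on $V_0$
and all its Jordan blocks there have size two.

Let $D_t=D+N$ be the Jordan decomposition. Here $D$ equals $D_t$ on $V_1$ and
vanishes on $V_0$, while $N$ equals $D_t$ on $V_0$ and vanishes on $V_1$. Both
belong to $\mathfrak g$, which is algebraic. If $V_0=\{0\}$, then $D$ is the
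required element.

Otherwise consider the centralizer of $D$ in $\mathfrak g$. It is the Lie algebra
of a reductive group and it contains the non-zero nilpotent endomorphism $N$. By
the Jacobson--Morozov theorem it contains an $\mathfrak{sl}_2$-triple $(N,H,N')$.
This triple preserves $V_0=\ker D$ and $V_1=\im D$. On $V_1$ we have $N=0$, hence
$H=0$. The space $V_0$ is a sum of two-dimensional irreducible representations, so
$H$ is diagonalizable there with eigenvalues $\pm1$. Thus $D+H$ has the required
properties.
\end{proof}

\subsection{Twists along cylinders}
The following observation is standard. The torus of twists appears in \cite{SW}
and \cite{Wr}.

\begin{lemma}\label{lem:twist}
Suppose that $(M,\omega)$ is a union of parallel cylinders with cores
$c_1,\ldots,c_n$ and moduli $m_1,\ldots,m_n$ (height divided by circumference).
Then $\sum_im_i\langle\,\cdot\,,c_i\rangle c_i$ belongs to the Lie algebra of the
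Zariski closure of the monodromy of $\mathcal M$ on $H_1(M,\R)$.
\end{lemma}

\begin{proof}
After a rotation we may assume that the cylinders are horizontal. Twisting the
$i$-th cylinder by $t_i$ full turns defines a continuous map from $\R^n/\Z^n$ to
the stratum. The horocycle orbit of $\omega$ is the image of the line spanned by
$m=(m_1,\ldots,m_n)$. Let $F\subset\R^n$ be the smallest rational subspace
containing $m$. The line is dense in the torus $F/(F\cap\Z^n)$, so this torus is
mapped into $\mathcal M$.

Each $a\in F\cap\Z^n$ therefore gives a loop in $\mathcal M$, after replacing $a$
by a multiple if we work in a finite cover. Its monodromy is a product of Dehn
twists, acting on homology by
$\mathrm{Id}\pm\sum_ia_i\langle\,\cdot\,,c_i\rangle c_i$. This map is unipotent,
so its logarithm $\pm\sum_ia_i\langle\,\cdot\,,c_i\rangle c_i$ lies in the Lie
algebra. Finally, $m$ is a real linear combination of such vectors $a$.
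\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Apply Lemma~\ref{lem:twist} to the horizontal and to the vertical direction. The
two endomorphisms obtained have square zero, since parallel cores are disjoint.
They preserve the flat subspace $V$, and their restrictions $N_1$, $N_2$ lie in
the Lie algebra $\mathfrak g$ of the Zariski closure of the monodromy on $V$.

Let $\bar c$ be the projection of a class $c$ to $V$ along $V^\perp$. Then each
$N_j$ has the form $\sum_im_i\langle\,\cdot\,,\bar c_i\rangle\bar c_i$. A class in
$V$ is orthogonal to $\bar c$ exactly when it is orthogonal to $c$. Hence the
hypothesis of the theorem is that of Lemma~\ref{lem:algebra}, and
Theorem~\ref{thm:filip} completes the proof.
\end{proof}

\section{Non-ergodicity}\label{sec:nonerg}

Non-ergodicity in the next theorem is a case of \cite[Theorem~5.1]{FH}, which
extends the method of \cite{FU}. We prove it by writing down an invariant
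function, since this also yields the topological statement. Invariant functions of
this kind were used by Tumarkin (\cite{Tu}) for the classical model.

\begin{theorem}\label{thm:nonerg}
Let $\gamma=(\gamma_1,\ldots,\gamma_d)\in H_1(M,\Z)^d$ consist of independent
classes and let $L$ be their real span. Let $V\neq\{0\}$ be a flat symplectic
subspace, defined over $\Q$ and with no zero exponent. If
\[\dim(L\cap V)\geq\tfrac12\dim V,\]
then for a.e.\ $\theta$ the flow in direction $\theta$ on $\widetilde M_\gamma$ is
not ergodic and each of its trajectories is nowhere dense.
\end{theorem}

\begin{proof}
Fix a direction $\theta$ which satisfies Theorem~\ref{thm:generic} and contains no
saddle connection. Then $\dim E^-_\theta=\frac12\dim V$.

\textbf{Step 1.} We find $\alpha\in\R^d$, a non-zero $c\in E^-_\theta$ and
$\eta\in H_1(M,\Z)$ such that
\begin{equation}\label{eq:relation}
\sum_{j=1}^d\alpha_j\gamma_j=c+\eta.
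\end{equation}
If $L\cap E^-_\theta\neq\{0\}$, we can take $\eta=0$. Otherwise
$V=(L\cap V)\oplus E^-_\theta$. We then choose an integer class
$\eta\in V\setminus L$ and decompose it along this splitting. In both cases
$\alpha\notin\Q^d$, by Theorem~\ref{thm:generic}(b).

\textbf{Step 2.} Let $I\subset M$ be an embedded half-open interval, transverse to
the flow and free of singularities. The first return map extends to a
right-continuous interval exchange $S:I\to I$. For $x\in I$ let $\xi(x)$ be the
class of the first return path, closed up along $I$. It is constant on each
exchanged interval. Put $\psi_c(x)=\langle c,\xi(x)\rangle$, and define
$\psi_\eta:I\to\Z$ and $\psi_\gamma:I\to\Z^d$ in the same way. The flow on
$\widetilde M_\gamma$ is a special flow over
\[S_\gamma(x,n)=(Sx,n+\psi_\gamma(x)),\qquad(x,n)\in I\times\Z^d.\]

There is no saddle connection, so every $S$-orbit visits every subinterval with
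bounded gaps. Hence the closure of the set of two-sided itineraries of $S$ is a
minimal subshift. The function $\psi_c$ is continuous on this subshift. By
Theorem~\ref{thm:generic}(a), its Birkhoff sums are bounded along a forward orbit.
The Gottschalk--Hedlund theorem (\cite{GH}) shows that it is the coboundary of a
continuous function. Composing with the itinerary map, we obtain $u:I\to\R$ with
\begin{equation}\label{eq:cob}
\psi_c=u\circ S-u\quad\text{everywhere on }I.
\end{equation}
The itinerary map is right-continuous, and so is $u$.

Define $\Phi:I\times\Z^d\to\R/\Z$ by
\[\Phi(x,n)=\alpha\cdot n-u(x)\bmod 1.\]
By \eqref{eq:relation} and \eqref{eq:cob}, we have
$\Phi\circ S_\gamma-\Phi=\psi_\eta=0$ modulo $1$. Thus $\Phi$ is invariant. It is
not almost everywhere constant, because $\alpha\notin\Z^d$. Therefore the flow is
not ergodic.

\textbf{Step 3.} Suppose that a trajectory is dense in a non-empty open set. Flow
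a small part of this set to the section. We find that the visits of the trajectory
are dense in $J\times\{n\}$, for some open interval $J\subset I$ and some $n$.
These visits belong to one orbit of $S_\gamma$, so $u$ is constant modulo $1$ on a
dense subset of $J$. By right-continuity, $u$ is constant modulo $1$ on $J$, and
it is constant on a smaller interval $J'$.

By \eqref{eq:cob}, the class $c$ is then orthogonal to all first return loops to
$J'$. Since the flow on $M$ is minimal, these loops span $H_1(M,\R)$. Hence $c=0$,
which is a contradiction.
\end{proof}

\section{Wind-tree models and channels}\label{sec:windtree}

We return to the notation of Section~\ref{sec:tables}.

\subsection{Cycles orthogonal to all chords}
Let $W$ be doubly periodic and let $\xi\in H_1(T,\R)$. Represent $\xi$ by a real
combination of closed polygonal curves in the interior of $T$. Its preimage
$\widetilde\xi$ is a locally finite cycle in the plane. So there is a locally
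constant function $f$ on the complement of $\widetilde\xi$ such that $f(p')-f(p)$
is the intersection number of $\widetilde\xi$ with any path from $p$ to $p'$. On
each obstacle $P$ this function takes a single value $f(P)$. Moreover,
\begin{equation}\label{eq:linear}
f(p+v)-f(p)=\ell(v)\quad\text{for }v\in\Lambda,
\end{equation}
where the linear form $\ell$ on $\R^2$ is the intersection with $\per\xi$ on the
torus $\R^2/\Lambda$.

\begin{lemma}\label{lem:visible}
Let $\xi\in B^0$. If the projections of two obstacles $P$, $P'$ to one of the axes
share a non-trivial interval, then $f(P)=f(P')$.
\end{lemma}

\begin{proof}
Some regular line meets both $P$ and $P'$. A segment of this line from $P$ to $P'$
consists of finitely many lifts of chords and of pieces contained in obstacles.
The function $f$ has equal values at the two ends of each of them.
\end{proof}

\begin{lemma}\label{lem:period}
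For every doubly periodic table and every channel, $B^0\subset\ker\per$.
\end{lemma}

\begin{proof}
Let $W$ be doubly periodic and let $\xi\in B^0$. Denote by $h>0$ the height of
$P_1$. By Minkowski's theorem, the strip $\R\times(-h,h)$ contains infinitely many
vectors $v\in\Lambda$. For each of them, Lemma~\ref{lem:visible} and
\eqref{eq:linear} give
\[\ell(v)=f(P_1+v)-f(P_1)=0.\]
The directions of these vectors accumulate on the horizontal one, so $\ell$
vanishes on the horizontal axis. In the same way it vanishes on the vertical axis.
Thus $\ell=0$, that is, $\per\xi=0$.

Now let $W$ be a channel. We may assume that $v$ is not vertical. The space
$H_1(T,\R)$ is spanned by the core $\xi$ of the annulus. Its preimage in $W$ is a
curve whose intersection number with a regular vertical line is $\pm1$. This line
meets $W$ in finitely many lifts of chords, so $\xi\cdot a\neq0$ for some chord
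$a$. Hence $B^0=\{0\}$.
\end{proof}

\subsection{Proofs of the non-ergodicity theorems}
We first deal with the diffusion rate.

\begin{lemma}\label{lem:rate}
Let $V\subset H_1(X,\R)$ be a flat symplectic subspace, defined over $\Q$ and with
no zero exponent. Suppose that $\gamma_\phi\in V$ for some non-zero linear form
$\phi$ which is rational on $\Lambda$. Then property {\rm(iii)} holds for a.e.\
$\theta$, with $\kappa$ equal to the smallest positive exponent of $V$.
\end{lemma}

\begin{proof}
The class $\gamma_\phi$ is rational and non-zero, so it is not stable, by
Theorem~\ref{thm:generic}(b). Hence $\nu_\theta(\gamma_\phi)\geq\kappa$. By
\eqref{eq:gamma}, the number $\langle\gamma_\phi,\sigma^\theta_t(x)\rangle$
differs by a bounded amount from $\phi(z(t)-z(0))$. (For a channel we extend
$\phi$ linearly to $\R^2$.) It remains to apply Theorem~\ref{thm:generic}(c).
\end{proof}

Theorems~\ref{thm:one}, \ref{thm:channel} and \ref{thm:several} all follow from
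one statement.

\begin{proposition}\label{prop:main}
Let $W$ be a doubly periodic table or a channel. Let $s$ be an isometry with
diagonal linear part which preserves $W$, normalizes $\Lambda$ and satisfies
$s^2\in\Lambda$; the identity is allowed. Let $\vep=\pm1$ and let $K$ be the
$\vep$-eigenspace of $s_*$ on $H_1(T,\R)$. If
\[K\neq\{0\}\quad\text{and}\quad K\cap\ker\per=\{0\},\]
then the conclusion of Theorem~\ref{thm:one} holds for $W$.
\end{proposition}

\begin{proof}
Lift $s$ to a map $\hat s:X\to X$ which preserves the copies $T_\pm$ if $s$
preserves orientation, and exchanges them otherwise. Then $\hat s$ is holomorphic,
preserves $q$, commutes with $\sigma$ and satisfies $\hat s^2=\mathrm{Id}$. Its
$\vep$-eigenspace $V\subset H_1(X,\R)$ is flat, symplectic and defined over $\Q$.

The map $\hat s_*$ preserves the two Lagrangian subspaces of
Lemma~\ref{lem:double} and the duality between them, and
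$\hat s_*\iota=\iota s_*$. Therefore
\[V=\iota(K)\oplus K',\quad\text{where }K'\subset\im\delta\text{ and }\dim K'=\dim K.\]
By Lemma~\ref{lem:period} and the assumption, $K\cap B^0=\{0\}$.
Lemma~\ref{lem:cores} now gives $V\cap Z\subset\im\delta$, so $V\cap Z$ is
isotropic. By Theorem~\ref{thm:criterion}, the space $V$ has no zero exponent.

The map $\per$ is surjective and $s$-equivariant, so it maps $K$ isomorphically
onto the $\vep$-eigenspace of $\Lambda\otimes\R$. Hence the linear forms $\phi$
with $\phi\circ s_*=\vep\phi$ make up a rational subspace of dimension
$\dim K=\frac12\dim V$. By \eqref{eq:gamma}, we have $\gamma_\phi\in V$ for each
of them. Theorem~\ref{thm:nonerg} gives (i) and (ii), and Lemma~\ref{lem:rate}
gives (iii). Note that (ii) holds in the table as well as in the phase space,
because $\widetilde M_\gamma$ consists of four copies of the table.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and \ref{thm:channel}]
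For one scatterer and for a channel, the map $\per$ is injective. Apply
Proposition~\ref{prop:main} with $s=\mathrm{Id}$ and $\vep=1$.
\end{proof}

\begin{remark}
For a centrally symmetric scatterer, $X$ is the genus two surface denoted by $X_1$
in \cite[Section~8]{FH}. We have thus shown that the hypothesis
$\lambda_1,\lambda_2>0$ of \cite[Theorem~8.1]{FH} is satisfied whenever the
scatterer is not a segment.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
We compute the action of $s_*$ on $\ker\per=\Span(\beta_i)$. In case (a) we have
$s_*\beta_i=\beta_i$, and we take $\vep=-1$. In case (b) we have
$s_*\beta_i=-\beta_i$, and we take $\vep=1$. In case (c) we have
$s_*\beta_1=-\beta_2=\beta_1$, and we take $\vep=-1$. In each case
$K\cap\ker\per=\{0\}$. Moreover $K\neq\{0\}$, because $\vep$ is an eigenvalue of
the linear part of $s$. Proposition~\ref{prop:main} applies.
\end{proof}

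\subsection{Several scatterers without symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that the table is not horizontally pinched. We claim that
$B^0\subset A$. Let $\xi\in B^0$ and let $f$ be the associated function. By
Lemma~\ref{lem:period}, the function $f$ is $\Lambda$-periodic. Thus it is a
$2$-chain on $\R^2/\Lambda$ whose boundary is $\pm\xi$. By
Lemma~\ref{lem:visible}, the value $f(P)$ depends only on the component of $Y$
which contains the interior of the projection of $P$.

\textbf{Case 1.} Suppose that $Y=\R$. Then $f$ takes the same value on all
obstacles. Subtracting this value, we obtain a $2$-chain in $T$. Hence $\xi=0$.

\textbf{Case 2.} Suppose that $Y\neq\R$. Then the projection of $\Lambda$ to the
vertical axis is discrete, and $\R\setminus Y$ is a locally finite periodic union
of closed intervals. By assumption they all have positive length. The horizontal
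lines through their midpoints avoid all obstacles, so they project to corridors.

Exactly one component of $Y$ lies between two consecutive such lines. Let $f'$ be
the function which is constant between consecutive lines and agrees with $f$ on
the obstacles. It is $\Lambda$-periodic and its boundary is a combination of
corridors. The difference $f-f'$ vanishes near all obstacles, so it is a $2$-chain
in $T$. Hence $\xi\in A$.

This proves the claim. It follows that $\xi\cdot a=0$ for all $\xi\in B^0$ and
$a\in A^0$. By Lemmas~\ref{lem:double} and \ref{lem:cores}, the space $Z$ is
isotropic. Theorem~\ref{thm:criterion} and Lemma~\ref{lem:rate}, applied to
$V=H_1(X,\R)$, complete the proof.
\end{proof}

\end{document}
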